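# When constant lists minimise the number of colourings of a uniform hypergraph

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H=(V,E)$ be an $r$-uniform hypergraph with $n$ vertices, $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge1$. A *$k$-assignment* $L$ gives each vertex a list of $k$ colours. Let $P(H,L)$ count the colourings from these lists with no monochromatic edge. Write $P(H,k)$ for this count when all lists are $[k]$, and put $P_\ell(H,k)=\min_L P(H,L)$.

Call $L$ *nontrivial* if some edge contains two vertices with different lists. Every trivial $L$ has $P(H,L)=P(H,k)$. Call $H$ *$k$-rigid* if $P(H,L)>P(H,k)$ for every nontrivial $k$-assignment $L$. For connected $H$, this says that $P_\ell(H,k)=P(H,k)$ and that only constant assignments attain the minimum.

### Previous results

Wang, Qian and Yan [1] proved that $H$ is $k$-rigid if $k>(m-1)/\ln(1+\sqrt2)$. The best later conditions for $P_\ell(H,k)=P(H,k)$ known to me are due to Dong and Zhang.

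* The condition $k\ge m-1$ suffices for graphs [2] and for all uniform hypergraphs [3]. There are refinements in terms of edge intersections, also linear in $m$ [3].
* The condition $k\ge 2.4(m-1)/(\rho\ln(m-1))$ suffices if $\rho=\min_{e\ne f}|e\setminus f|\ge2$ and $m\ge\rho^3/2+1$ [4].
* For graphs, $k\ge23.41\Delta$ suffices [5].

They conjectured that $k\ge cn$ suffices for all uniform hypergraphs, for an absolute constant $c$ [3, part III, Conjecture 1].

### New results

The main theorem replaces the number of edges by a small power of the maximum degree. It makes no assumption on how edges intersect.

**Theorem 1.** Let $r\ge4$. If
$$(k-1)^{r-3}\ge 2^{14}\,r^3\Delta^2\ln(r\Delta),$$
then $H$ is $k$-rigid.

The resulting exponent of $\Delta$ is asymptotically best possible as $r\to\infty$.

**Theorem 2.** For every $r\ge4$ and every even $k\ge2$, there is an $r$-uniform hypergraph $H$ of maximum degree $O(rk^{\lceil r/2\rceil+1}\ln k)$ with $P_\ell(H,k)<P(H,k)$. The implied constant is absolute.

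Let $\tau_r(\Delta)$ be the least $k_0$ such that $P_\ell(H,k)=P(H,k)$ for all $k\ge k_0$ and all $r$-uniform $H$ of maximum degree at most $\Delta$. For fixed $r\ge4$ and $\Delta\to\infty$, the two theorems give
$$\Delta^{2/(r+3)-o(1)}\le\tau_r(\Delta)\le\Delta^{2/(r-3)+o(1)}.$$

The next theorem covers every uniformity. It proves the conjecture of Dong and Zhang and improves their constant for graphs.

**Theorem 3.** For every $r\ge2$, $H$ is $k$-rigid if $k\ge5\min\{\Delta,n\}$. For $r=2$, $k\ge4.36\Delta$ suffices.

A hypergraph is *linear* if distinct edges share at most one vertex. For these the exponent is about half as large.

**Theorem 4.** If $H$ is linear, $r\ge3$ and $k^{r-2}\ge4r\Delta$, then $H$ is $k$-rigid.

The earlier bounds in $m$ can still be smaller for hypergraphs with few edges. I do not determine the exact exponent of $\tau_r(\Delta)$ for fixed $r\ge3$.

**Notation.** Put $V_a=\{v:a\in L(v)\}$. For nonempty $X\subseteq V$, put $\alpha(X)=k-|\bigcap_{v\in X}L(v)|$.

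## 2. Proof of Theorem 1

If the colour classes of a random colouring were independent, Shearer's entropy inequality would show that constant lists are optimal. We extract an explicit gain $\Gamma$ from that argument. This gain can be exponentially small, so we must bound the error caused by dependence by a small multiple of $\Gamma$ itself.

Fix a nontrivial $L$ and a linear order on $E$. Put
$$p=\frac1k,\quad D=r\Delta,\quad \sigma=(k-1)^{-r},\quad \varepsilon=16kD^2\sigma,\quad \delta=Dk^{-r/2},\quad h=\lfloor3k\ln D\rfloor.$$
The hypothesis forces $k\ge3$ and gives
$$64\varepsilon k(r+1)h<1,\qquad 8h\delta\le1,\qquad r^2D\exp(-2(h-1)/k)\le\tfrac12. \tag{1}$$
Indeed, the first expression is at most $12960\,rD^2\ln D/(k-1)^{r-3}$. For the second, $D\le k^{r/2}$ gives $\ln D\le rk/2$, so $(8h\delta)^2\le288\,rD^2\ln D/k^{r-3}$. For the third, use $2r^2D\le D^{7/2}$ and $h-1\ge\frac74k\ln D$. In particular, $\varepsilon\le1/2$.

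A *$p$-set* is a random subset of $V$ containing each vertex independently with probability $p$.

### 2.1 The cost of adding a constraint

A *site system* consists of:

* a finite set of sites, partitioned into cells of size at most $k$;
* an $r$-uniform hypergraph $\mathcal F$ on the sites, of maximum degree at most $2\Delta$, no component of which contains two sites of one cell.

Independently in each cell, occupy at most one site, so that each site is occupied with probability $p$. An edge is occupied if all its sites are. A family $F\subseteq\mathcal F$ is *avoided* if none of its edges is occupied.

Let $Q(F)$ be the probability that $F$ is avoided. For $e\in\mathcal F$, let $\omega(e,F)$ be the probability that $e$ is occupied and no edge of $F$ meeting $e$ is occupied. The following estimate uses standard local lemma arguments [8, 9].

**Lemma 5.** We have $Q(F)>0$ and
$$(1-\varepsilon)\,\omega(e,F)\le\ln\frac{Q(F)}{Q(F\cup\{e\})}\le(1+\varepsilon)\,\omega(e,F).$$

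*Proof.* Call two edges *linked* if they meet a common cell. Each edge is linked to at most $2kD$ edges. We first show by induction on $|F|$ that
$$Q(F\cup\{f\})\ge(1-2\sigma)Q(F). \tag{2}$$
Let $F'$ consist of the edges of $F$ not linked to $f$. By induction, $Q(F)\ge(1-2\sigma)^{2kD}Q(F')\ge Q(F')/2$. By independence, $Q(F)-Q(F\cup\{f\})\le\sigma Q(F')$. This proves (2), and hence positivity.

If $e\in F$, all three quantities in the lemma vanish. Otherwise let $A$ be the event defining $\omega=\omega(e,F)$, and put
$$t=1-\frac{Q(F\cup\{e\})}{Q(F)}=\frac{\Pr(A,\ F\text{ avoided})}{Q(F)}.$$
Obtain $F_0$ from $F$ by deleting every edge linked to $e$ or to an edge meeting $e$. At most $M=4kD^2$ edges are deleted, and $A$ is independent of the avoidance of $F_0$. By (2),
$$t\le\omega\, Q(F_0)/Q(F)\le\omega/(1-2M\sigma).$$

Now let $f$ be an edge disjoint from $e$. We claim that $\Pr(A,\ f\text{ occupied})\le\sigma\omega$. If $f$ is linked to $e$, this probability is zero. Otherwise, at most $r$ of the sites on which $A$ depends lie in cells met by $f$, and none of them lies in $e$. Let $A'$ be the event that $A$ holds after these sites are vacated. Then $A\subseteq A'$, the event $A'$ is independent of the cells met by $f$, and $\omega\ge(1-p)^r\Pr(A')$. The claim follows because $p^r/(1-p)^r=\sigma$.

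Deleting from $F_0$ the edges linked to $f$ at most doubles $Q(F_0)$. Hence
$$\Pr(A,\ f\text{ occupied},\ F_0\text{ avoided})\le2\sigma\omega\, Q(F_0).$$
A union bound over the edges $f\in F\setminus F_0$ disjoint from $e$ gives $t\ge(1-2M\sigma)\omega$.

Finally, (2) gives $t\le-\ln(1-t)\le t/(1-2\sigma)$. The lemma follows since $\varepsilon=4M\sigma\le1/2$ and $M\ge3$. ∎

For an ordered family $F'=(e_1,e_2,\dots)$, define
$$S(F,F')=\sum_i\omega\bigl(e_i,F\cup\{e_1,\dots,e_{i-1}\}\bigr).$$
Telescoping gives
$$(1-\varepsilon)S(F,F')\le\ln\frac{Q(F)}{Q(F\cup F')}\le(1+\varepsilon)S(F,F'). \tag{3}$$
Splitting all cells into singletons gives another site system, whose avoidance probabilities we denote by $Q^0$. This does not change $\omega$. **Thus (3) also holds for $Q^0$, with the same $S$.**

All families below consist of copies of edges of $H$, and are ordered consistently with $E$.

### 2.2 A common reference system

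A *class* is a maximal set $X$ of vertices with the same list, written $L(X)$. An edge $e$ has *type $X$* if $|e\cap X|>r/2$. It has type $*$ if there is no such class.

Take a site $(v,a)$ for each $a\in L(v)$, and let the $k$ sites of $v$ form a cell. For each class $X$, each $v\notin X$ and each $a\in L(X)$, add a site $(v,X,a)$ in a cell of its own. Let
$$\mathcal L=\{e\times\{a\}:e\in E,\ e\subseteq V_a\}.$$
Let $\mathcal B$ consist of the edges
$$e^a=\{(v,a):v\in e\cap X\}\cup\{(v,X,a):v\in e\setminus X\},$$
where $e$ has type $X\neq *$ and $a\in L(X)$. Every edge uses a single colour, so $\mathcal L\cup\mathcal B$ defines a site system.

Define $\mathcal K$ and $\mathcal B'$ in the same way, keeping the classes and types but replacing every list by $[k]$. Bijections $L(X)\to[k]$, one for each class, give a cell-preserving isomorphism from $\mathcal B$ to $\mathcal B'$. So $Q(\mathcal B)=Q(\mathcal B')$ and $Q^0(\mathcal B)=Q^0(\mathcal B')$. Put
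$$T=\ln\frac{Q(\mathcal L)}{Q(\mathcal K)}=\ln\frac{P(H,L)}{P(H,k)},\qquad \Psi=\ln\frac{Q^0(\mathcal L)}{Q^0(\mathcal K)},$$
$$S_+=S(\mathcal L,\mathcal B)+S(\mathcal B',\mathcal K),\qquad S_-=S(\mathcal B,\mathcal L)+S(\mathcal K,\mathcal B').$$
Pass from $\mathcal L$ to $\mathcal B$ through their union, and likewise from $\mathcal B'$ to $\mathcal K$. By (3),
$$T\ge(1-\varepsilon)S_+-(1+\varepsilon)S_-,\qquad \Psi\le(1+\varepsilon)S_+-(1-\varepsilon)S_-.$$
Eliminating $S_-$ gives
$$(1-\varepsilon)T\ge(1+\varepsilon)\Psi-4\varepsilon S_+. \tag{4}$$

To bound $S_+$, define two properties of a set $I\subseteq V$.

* $A_e(I)$: the set $I$ contains $e$, but contains no earlier edge of the same type that meets $e$.
* $Z_e(I,a)$, for $e$ of type $X\ne*$: the set $I\cap V_a$ contains no edge $g$ with $|g\cap e\cap X|>r/2$.

Let $R$ and $G$ be independent $p$-sets. For $e$ of type $*$, put $u(e)=\Pr(A_e(R))$. For $e$ of type $X\ne*$, put
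$$u(e)=\Pr\Bigl(A_e(R)\text{ and }Z_e\bigl((R\cap X)\cup(G\setminus X),a\bigr)\Bigr),$$
where $a$ is independent and uniform in $L(X)$. We claim that
$$S_+\le2k\sum_eu(e). \tag{5}$$

Consider the term of $S(\mathcal L,\mathcal B)$ belonging to $e^a$. Read $R$ from the sites $(v,a)$ on $X$ and from the sites $(v,X,a)$ off $X$. Read $G$ on $V_a\setminus X$ from the sites $(v,a)$. The event defining this term implies both $A_e$ and $Z_e(\cdot,a)$. Summing over $a\in L(X)$ gives at most $ku(e)$.

Next consider the term of $S(\mathcal B',\mathcal K)$ belonging to $e\times\{b\}$. Read $R$ from the sites $(v,b)$. The event defining the term implies $A_e(R)$. If $e$ has type $X\ne*$, read $G$ off $X$ from the sites $(v,X,b)$. Every $g$ with $|g\cap e\cap X|>r/2$ has type $X$, and $g^b$ meets $e\times\{b\}$. So the event also implies $Z_e(\cdot,a)$ for every $a$. Each of the $k$ terms belonging to $e$ is therefore at most $u(e)$. This proves (5).

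### 2.3 The entropy gain

Given an ordering of the colours, let $Y_a$ be the set of vertices whose list has first colour $a$. These sets partition $V$. (This is the min-hash partition [13].)

Take a uniformly random ordering and independent $p$-sets $R_a$, and put $J=\bigcup_a(R_a\cap Y_a)$. For $f\in E$, let $\mathcal G_f$ be the event that:

1. $J$ contains $f$, but contains no earlier edge meeting $f$;
2. for every colour $a$, no edge contained in $R_a\cap V_a$ meets $f\cap Y_a$.

Put $\Gamma=\sum_f\Pr(\mathcal G_f)$.

**Lemma 6.** We have $\Psi\ge\Gamma/2>0$.

*Proof.* We refine the entropy proof of Shearer's inequality [6]; compare [7]. Fix the ordering. Lift each vertex $v\in Y_a$ to the site $(v,a)$, and let $\mathcal J$ be the resulting copy of $E$. We show that
$$Q^0(\mathcal L\cup\mathcal J)\ge Q^0(\mathcal K). \tag{6}$$

Let $I$ be a $p$-set conditioned to contain no edge. Let $\varphi(U)$ be the relative entropy of $I\cap U$ with respect to an unconditioned $p$-set restricted to $U$. Entropy is submodular, so $\varphi$ is supermodular. Also $Q^0(\mathcal K)=\exp(-k\varphi(V))$.

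Given $I$, independently for each $a$, sample $I_a\subseteq V_a$ from the conditional law of $I\cap V_a$ given $I\cap Y_a$. Occupying the sites $I_a\times\{a\}$ avoids $\mathcal L\cup\mathcal J$. A distribution supported on an event of reference probability $q$ has relative entropy at least $-\ln q$. The chain rule therefore gives
$$-\ln Q^0(\mathcal L\cup\mathcal J)\le\varphi(V)+\sum_a\bigl(\varphi(V_a)-\varphi(Y_a)\bigr).$$

Order $V$ by listing the parts $Y_a$ in reverse colour order. Then $Y_a$ is an initial segment of $V_a$. By supermodularity,
$$\varphi(V_a)-\varphi(Y_a)\le\sum_{v\in V_a\setminus Y_a}\bigl(\varphi(\{x:x\le v\})-\varphi(\{x:x<v\})\bigr).$$
Each vertex lies in exactly $k-1$ of the sets $V_a\setminus Y_a$, so the right sides sum to $(k-1)\varphi(V)$. This proves (6).

By (6), and by (3) with singleton cells, $\Psi\ge(1-\varepsilon)S(\mathcal L,\mathcal J)$. The average of $S(\mathcal L,\mathcal J)$ over all orderings is exactly $\Gamma$.

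Since $L$ is nontrivial, some ordering splits some edge $f$ between different parts. For that ordering, $\mathcal G_f$ holds when $R_a=f\cap Y_a$ for all $a$. Hence $\Gamma>0$. ∎

### 2.4 The gain controls the error

**Lemma 7.** We have $\sum_eu(e)\le4(r+1)h\Gamma$.

*Proof.* Choose independently a $p$-set $R$, uniformly random colour orderings $\prec_1,\dots,\prec_h$, and $p$-sets $G^j_a$ for all $j\in[h]$ and all colours $a$. Let $Y^j_a$ be the parts defined by $\prec_j$.

For words $w$ in the colours, define $U_w$ and $R^w$ recursively. Put $U_\varnothing=V$ and $R^\varnothing=R$. For $w$ of length $j-1$, put
$$U_{wa}=U_w\cap Y^j_a,\qquad R^{wa}=(R^w\cap Y^j_a)\cup(G^j_a\setminus Y^j_a).$$
Given the orderings, each $R^w$ is a $p$-set. It agrees with $R$ on $U_w$ and is read from the sets $G^i_b$ elsewhere. For fixed $w$ of length $j-1$, the sets $R^{wa}$ are independent as $a$ varies, and $\bigcup_a(R^{wa}\cap Y^j_a)=R^w$.

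Let $w_j(e)$ be the unique word $w$ of length $j$ with $|e\cap U_w|>r/2$, if one exists. Let $\mathcal G_{f,j}$ be the event that $w=w_{j-1}(f)$ exists and that $\mathcal G_f$ holds for the ordering $\prec_j$ and the sets $R_a=R^{wa}$. Conditioning on the first $j-1$ orderings shows that
$$\Pr(\mathcal G_{f,j})\le\Pr(\mathcal G_f). \tag{7}$$

Fix an edge $e$ and write $w_j=w_j(e)$. Let $N$ be the union of the edges meeting $e$, so $|N|\le rD$.

**Step 1: an event of probability at least $u(e)/2$.** Let $\mathcal E_e$ be the event that all of the following hold.

* Any $x\in e$ and $y\in N$ with different lists lie in different parts for at least one of $\prec_1,\dots,\prec_{h-1}$. We call this *separation*.
* $A_e(R)$ holds.
* If $e$ has type $X\ne*$, then $Z_e(R^{w_h},a)$ holds, where $a$ is the last letter of $w_h$. (This word exists because no class is ever split.)

Two different lists have the same first colour with probability at most $(k-1)/(k+1)\le\exp(-2/k)$. By (1), separation has probability at least $1/2$.

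If $e$ has type $X\ne*$, separation gives $U_{w_h}\cap N=X\cap N$, and conditioning on it leaves $a$ uniform in $L(X)$. The property $Z_e$ depends only on vertices of $N$. Hence $\Pr(\mathcal E_e)\ge u(e)/2$ for edges of every type.

**Step 2: excluding small overlaps.** Call $e$ *successful* if $\mathcal E_e$ holds and, for every $j\in[h]$ for which $w=w_{j-1}$ exists:

* (a) every edge $g\subseteq R^w$ meeting $N$ has $|g\cap e\cap U_w|>r/2$;
* (b) for every $a$, every edge $g\subseteq R^{wa}$ meeting $N\cap Y^j_a$ has $|g\cap e\cap U_{wa}|>r/2$.

Condition on the orderings and on $\mathcal E_e$. This fixes $e\subseteq R$ and imposes a decreasing event on the remaining independent Bernoulli variables. By Harris's inequality [14], increasing and decreasing events in a product measure are negatively correlated. So any $t$ specified remaining variables all equal $1$ with conditional probability at most $p^t$.

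A pair $(g,a)$ in (b) is determined by a vertex of $N$ and an edge through it. There are therefore at most $D^2$ such pairs, and at most $D$ of them have $g\cap e\cap U_{wa}\ne\varnothing$. A violation by one of the latter requires at least $r/2$ remaining variables to equal $1$. A violation by any other pair requires $r$.

Thus, for each $j$, (b) fails with probability at most $Dp^{r/2}+D^2p^r\le2\delta$. The same count applies to (a). By (1),
$$\Pr(e\text{ is successful})\ge(1-4h\delta)\Pr(\mathcal E_e)\ge u(e)/4. \tag{8}$$

**Step 3: a successful edge produces a gain event.** Let $e$ be successful. Choose the largest $j\in[h]$ such that $w=w_{j-1}$ exists and $R^w$ contains an edge meeting $N$. The index $j=1$ qualifies, since $e\subseteq R$. Let $f$ be the earliest edge in $R^w$ meeting $N$.

By (a), $|f\cap e\cap U_w|>r/2$. Hence $w=w_{j-1}(f)$ and $f\subseteq N$. By the choice of $f$, condition 1 of $\mathcal G_{f,j}$ holds.

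Suppose condition 2 fails. Then some edge $g\subseteq R^{wa}\cap V_a$ meets $f\cap Y^j_a$. By (b), $|g\cap e\cap U_{wa}|>r/2$, so $w_j=wa$ exists. If $j<h$, this contradicts the maximality of $j$. If $j=h$, separation puts $e\cap U_{w_h}$ inside one class $X$. Then $e$ has type $X$, and $g$ contradicts $Z_e(R^{w_h},a)$.

So $\mathcal G_{f,j}$ holds. Assign $e$ to the pair $(f,j)$.

**Step 4: multiplicity.** The edges assigned to $(f,j)$ each contain more than half of $f$, so they meet pairwise. They all lie in $R$, so the properties $A_e(R)$ force their types to be distinct.

Fix one of them, $e_0$. By (a) for $e_0$ and the empty word, each of them has more than half its vertices in $e_0$. Its type is therefore $*$ or a class meeting $e_0$. Hence at most $r+1$ edges are assigned to $(f,j)$.

Taking expectations and using (7) and (8) gives $\frac14\sum_eu(e)\le(r+1)h\Gamma$. ∎

Combining (4), (5), Lemmas 6 and 7, and (1),
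$$(1-\varepsilon)T\ge\left(\tfrac12-32\varepsilon k(r+1)h\right)\Gamma>0.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

We replace the vertices of a graph by blocks of about $r/2$ vertices. Galanis, Guo and Wang [10] used this device to prove hardness of approximate counting. The same degree scale appears in the counting local lemma of [11]. Put
$$s=\lfloor r/2\rfloor,\qquad \lambda=\frac1{k^s-k},\qquad \eta=\frac{\lambda}{100k^2},\qquad d=\left\lceil\frac{100(k+1)\ln(1/\eta)}{\kappa\lambda}\right\rceil,$$
where $\kappa=1$ for even $r$ and $\kappa=1/k$ for odd $r$. Then $k\lambda\le1$, $k^2\lambda\le2$ and $d=O(rk^{\lceil r/2\rceil+1}\ln k)$.

Let $N$ be a large multiple of $k+1$. Take $N$ left blocks and $N$ right blocks, all disjoint and of size $s$. For each $i\in[k+1]$, give the list $[k+1]\setminus\{i\}$ to all vertices of $N/(k+1)$ blocks on each side.

Choose $d$ independent uniform perfect matchings between the two sides. For each matched pair, form an edge from the union of its two blocks. If $r$ is odd, add to each edge a new vertex with the list of its left block. If $r$ is even, merge repeated edges. The result is $r$-uniform with maximum degree at most $d$.

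Let $S_a$ and $T_a$ be the sets of left and right blocks that are monochromatic in colour $a$. Divide the number of colourings by $(k^s-k)^{2N}$, and by $k$ for each new vertex. The result is
$$Z=\sum_{(S_a,T_a)_a}\lambda^{\sum_a(|S_a|+|T_a|)}(1-\kappa)^c.$$
Here the sum runs over configurations allowed by the lists, $c$ counts matched pairs in $\bigcup_aS_a\times T_a$ with multiplicity, and $0^0=1$.

For constant lists, reserve half the colours for monochromatic left blocks and half for monochromatic right blocks. This shows that the corresponding sum is at least $Z_0=(1+k\lambda/2)^{2N}$. It suffices to prove that $\mathbb EZ<Z_0$ for our lists.

For one matching and one colour $a$, Maclaurin's inequality bounds the expected penalty by $(1-\kappa|T_a|/N)^{|S_a|}$. Using the colour with the largest $|S_a||T_a|$, we get
$$\mathbb E(1-\kappa)^c\le\exp\Bigl(-\frac{d\kappa}{(k+1)N}\sum_a|S_a||T_a|\Bigr)\le\prod_a\eta^{100|S_a||T_a|/(\lambda N)}.$$
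Classify the colours as follows.

* Colour $a$ is *left* if $|S_a|\ge\lambda N/100$. Its factor is at most $\eta^{|T_a|}$.
* It is *right* if it is not left and $|T_a|\ge\lambda N/100$. Its factor is at most $\eta^{|S_a|}$.
* Otherwise it is *small*. Its factor is at most $1\le\exp(\lambda N/10)\,100^{-|S_a|-|T_a|}$.

Fix one of the $3^{k+1}$ classifications, insert these bounds, and drop the size restrictions. The sum now factorises over blocks. Call its value $Z'$.

**Case 1: some colour is small.** Use $\ln(1+x)\le x$ in each block. A small colour contributes at most $0.12\lambda N$ to $\ln Z'$. Any other colour contributes at most $(1+\eta)\lambda Nk/(k+1)$. Hence
$$\ln Z'\le\lambda N\left(k-\tfrac23+k\eta+0.12\right)\le\lambda N(k-0.54).$$
On the other hand, $\ln Z_0\ge\lambda N(k-k^2\lambda/4)\ge\lambda N(k-0.5)$.

**Case 2: no colour is small.** A block contributes a factor at most $1+t\lambda+k\eta\lambda$, where $t$ counts the colours in its list that belong to its side. The mean of $t$ over all blocks is $k/2$.

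At least $N/(k+1)$ blocks have $|t-k/2|\ge1$. This is clear if all colours belong to one side. Otherwise $t$ takes two consecutive values on the left, each at least $N/(k+1)$ times, and $k/2$ is an integer.

The second derivative of $\ln(1+t\lambda)$ is at most $-\lambda^2/4$ on $[0,k]$. Therefore
$$\ln Z'\le\ln Z_0-\frac{\lambda^2N}{8(k+1)}+\frac{\lambda^2N}{50k}.$$

In both cases $Z'/Z_0\to0$ as $N\to\infty$. So $\mathbb EZ<Z_0$ for large $N$. ∎

## 4. Proof of Theorem 3 for $r\ge3$

We interpolate in the vertex-subset expansion [12], as Zhang and Dong [5] did for graphs. The additional ingredients are an ordering of the edges by $\alpha$ and coefficient bounds that do not depend on $r$.

For $F\subseteq E$ and disjoint sets $U\ne\varnothing$ and $W$, let
$$c(U,W;F)=\sum_S(-1)^{|S|}.$$
The sum is over the families $S\subseteq F$ of edges inside $U\cup W$ for which $(U\cup W,S\cup\{U\})$ is connected. Put
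$$\Phi(U,F;z)=\sum_W|c(U,W;F)|\,z^{|W|}.$$
By uniformity, $c(e,\varnothing;F)=1$ for $e\in E\setminus F$.

**Lemma 8.** Suppose that $z>0$ satisfies
$$k\bigl(2-\Phi(\{v\},E;z)\bigr)\ge1/z\quad\text{for all }v\in V, \tag{9}$$
$$\sum_{W\ne\varnothing}(1+|W|)\,|c(e,W;F)|\,z^{|W|}<1\quad\text{for all }e\in E,\ F\subseteq E\setminus\{e\}. \tag{10}$$
Then $H$ is $k$-rigid.

*Proof.* Write $c(X)=c(\{v\},X\setminus\{v\};E)$, which does not depend on the choice of $v\in X$. For $0\le t\le1$, put
$$\Xi_t(W)=\sum_{\pi\text{ a partition of }W}\ \prod_{X\in\pi}c(X)\bigl(k-t\alpha(X)\bigr).$$
Inclusion–exclusion gives $\Xi_0(V)=P(H,k)$ and $\Xi_1(V)=P(H,L)$.

We have $\Xi_t(W)\ge\Xi_t(W\setminus\{v\})/z>0$ for all $v\in W$. Indeed, expanding according to the block containing $v$ and using induction on $|W|$ gives
$$\Xi_t(W)\ge k\bigl(2-\Phi(\{v\},E;z)\bigr)\,\Xi_t(W\setminus\{v\}),$$
and (9) applies.

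Order the edges by nondecreasing $\alpha$, and let $E_{<e}$ be the set of edges before $e$. Grouping connected edge families by their last edge gives
$$\frac{d}{dt}\Xi_t(V)=\sum_e\sum_Wc(e,W;E_{<e})\,\alpha(e\cup W)\,\Xi_t\bigl(V\setminus(e\cup W)\bigr).$$

If $c(e,W;E_{<e})\ne0$, then $e\cup W$ is obtained from $e$ by attaching at most $|W|$ earlier edges, each meeting the set built so far. As in [1], $\alpha(X\cup f)\le\alpha(X)+\alpha(f)$ when $X$ meets $f$, because both sets of common colours lie in the list of a shared vertex. Hence $\alpha(e\cup W)\le(1+|W|)\alpha(e)$.

The derivative is therefore at least
$$\sum_e\alpha(e)\,\Xi_t(V\setminus e)\Bigl(1-\sum_{W\ne\varnothing}(1+|W|)\,|c(e,W;E_{<e})|\,z^{|W|}\Bigr).$$
By (10), this is positive for nontrivial $L$. ∎

### The case $k\ge5n$

Let $|W|=j\ge1$. If $F$ has an edge inside $U$, then $c(U,W;F)=0$. Otherwise, contract $U$ to a point. Then $c(U,W;F)$ is the linear coefficient of the chromatic polynomial of a hypergraph on $j+1$ points. It therefore equals
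$$\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!,$$
summed over the partitions of these points into independent sets.

The same sum over all partitions is the linear coefficient of $x^{j+1}$, which is zero. Hence $|c(U,W;F)|\le b_j/2$, where $b_j=\sum_{\text{all }\pi}(|\pi|-1)!$. Choosing the block of the contracted point and then an ordered partition of the rest shows that $\sum_jb_jx^j/j!=e^x/(2-e^x)$.

It follows that $\Phi(U,F;z)$ is bounded coefficientwise by $g(nz)$, where $g(x)=1/(2-e^x)$. Take $z=0.24/n$. The sum in (10) is at most
$$g(0.24)+0.24\,g'(0.24)-1<0.95.$$
Since $r\ge3$, the polynomial $\Phi(\{v\},E;z)$ has no linear term. Its value is thus at most $g(0.24)-0.24<1.14$. Now (9) follows from $5\cdot0.86>1/0.24$.

### The case $k\ge5\Delta$

If $\Delta=1$, the edges are disjoint. Each edge $e$ has $k^r-k+\alpha(e)$ colourings, and the result is immediate. Otherwise put
$$d=\Delta-1,\qquad z=0.2/d,\qquad y=0.37/d,\qquad \theta=\exp(y/(r-1)).$$
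Then $\frac32z\theta^d\le0.3\exp(0.185)/d\le y$. Also $1+y^{r-j}\le\theta^j$ for $1\le j\le r-1$, because $y^{r-1-j}\le2^{-(r-1-j)}\le j/(r-1)$.

We claim that
$$\Phi(U,F;\tfrac32z)\le\theta^{I},\qquad\text{where } I=\sum_{f\in F}|f\cap U|.$$
Use induction on $|F|$. If no edge of $F$ meets $U$, then $\Phi=1$. If some edge of $F$ lies inside $U$, then $\Phi=0$. Otherwise take $f\in F$ with $j=|f\cap U|\in[1,r-1]$. Splitting according to whether $f\in S$ gives, for $x\ge0$,
$$\Phi(U,F;x)\le\Phi(U,F\setminus\{f\};x)+x^{r-j}\,\Phi(U\cup f,F\setminus\{f\};x). \tag{11}$$
Each vertex of $f\setminus U$ lies in at most $d$ other edges. So at $x=\frac32z$ the right side is at most $\theta^{I-j}\bigl(1+(x\theta^d)^{r-j}\bigr)\le\theta^I$, proving the claim.

In particular, for $e\in E\setminus F$,
$$\Phi(e,F;\tfrac32z)\le\theta^{rd}\le\exp(0.555)<\tfrac74.$$
Since $1+j\le\frac43(\frac32)^j$ for all integers $j\ge1$, this proves (10).

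Applying (11) successively to the edges at $v$ gives $\Phi(\{v\},E;z)\le1+\frac74\Delta z^2\le1+0.14/d$. Finally, $5(d+1)(1-0.14/d)\ge5d=1/z$, which proves (9). ∎

## 5. Proof of Theorem 3 for graphs

Since $\Delta$ may be taken less than $n$, it suffices to treat $k\ge4.36\Delta$. We show that every nontrivial $L$ admits a $k$-assignment $L'$ with $P(H,L')<P(H,L)$. Every minimiser is then trivial, as required. Put $q=k-\Delta$ and $y=\Delta/q\le1/3.36$.

For an ordered pair $(a,b)$ of distinct colours, put
$$A=V_a\setminus V_b,\qquad B=V_b\setminus V_a,\qquad C=V_a\cap V_b.$$
Obtain $L'$ by replacing $b$ with $a$ on $B$. Let $g(a,b)$ be the number of $A$–$B$ edges. A *bad path* is a path of even length from $A$ to $B$ with its interior in $C$. Let $p_\ell(a,b)$ count the bad paths of length $\ell$.

A *relaxed colouring* is a colouring from $L'$ that is proper, except that an $A$–$B$ edge may have colour $a$ at both ends. Let $Z>0$ be the number of relaxed colourings.

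**Upper bound for $P(H,L')$.** Withdraw the exceptions one edge $uv$ at a time. At a given step, let $M$ count the currently allowed colourings of $H-u-v$. There are at most $k^2M$ allowed colourings of $H$.

In $H-u-v$, forbid $a$ successively at the at most $2\Delta$ neighbours of $u$ and $v$. Given the other colours, each such vertex has at least $q+1$ available colours. Each prohibition therefore retains a fraction at least $q/(q+1)$. So at least $M\exp(-2y)$ allowed colourings of $H$ give both $u$ and $v$ colour $a$. Hence
$$P(H,L')\le Z\exp\bigl(-k^{-2}e^{-2y}g(a,b)\bigr). \tag{12}$$

**Lower bound for $P(H,L)$.** A bad path is *active* in a relaxed colouring if it uses only $a$ and $b$. Its colours are then $a,b,\dots,b,a$. Enumerate the bad paths, and let $\Omega_j$ be the set of relaxed colourings in which the first $j$ are inactive.

Let the $j$th path be $v_0\dots v_\ell$, and take a colouring in $\Omega_{j-1}\setminus\Omega_j$. Visit $v_0,\dots,v_\ell$ in order. At each vertex, either keep its colour or choose an available colour outside $\{a,b\}$.

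The ends of the path have $k-1$ colours outside $\{a,b\}$, and its interior vertices have $k-2$. When $v_i$ is visited with $i<\ell$, its neighbour $v_{i+1}$ still has colour $a$ or $b$. So there are at least $q+1$ options at $v_0$ and at least $q$ at each later vertex. All results lie in $\Omega_{j-1}$, and each determines the original colouring. Thus
$$\frac{|\Omega_j|}{|\Omega_{j-1}|}\ge1-\frac1{(q+1)q^\ell}\ge\exp(-q^{-\ell-1}).$$

Now take a relaxed colouring with no active bad path. Consider the subgraph induced by the vertices coloured $a$ or $b$, with the $A$–$B$ edges removed. No component meets both $A$ and $B$, since a shortest connecting path would be an active bad path. Swapping $a$ and $b$ on the components that meet $B$ (a Kempe change) gives a proper $L$-colouring, and this map is injective. Therefore
$$P(H,L)\ge Z\exp\Bigl(-\sum_\ell p_\ell(a,b)\,q^{-\ell-1}\Bigr). \tag{13}$$

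**Choosing the pair.** Put $\Lambda=2\sum_e\alpha(e)^2>0$. Then $\sum_{a,b}g(a,b)=\Lambda$.

A directed path $v_0\dots v_\ell$ is bad for $(a,b)$ only if $b\in L(v_1)\setminus L(v_0)$ and $a\in L(v_{\ell-1})\setminus L(v_\ell)$. So it is bad for at most
$$\alpha(v_0v_1)\,\alpha(v_{\ell-1}v_\ell)\le\tfrac12\bigl(\alpha(v_0v_1)^2+\alpha(v_{\ell-1}v_\ell)^2\bigr)$$
pairs. Hence $\sum_{a,b}p_\ell(a,b)\le\Delta^{\ell-1}\Lambda$, and
$$\sum_{a,b}\ \sum_{\ell=2,4,\dots}p_\ell(a,b)\,q^{-\ell-1}\le\frac{\Lambda}{q^2}\cdot\frac y{1-y^2}<\frac{\Lambda e^{-2y}}{k^2}.$$
The last inequality is equivalent to $y(1+y)e^{2y}/(1-y)<1$. This expression is increasing in $y$ and is below $0.998$ at $y=1/3.36$.

By (12) and (13), some pair $(a,b)$ gives $P(H,L')<P(H,L)$. ∎

## 6. Proof of Theorem 4

Put $\xi=2r\Delta k^{1-r}\le1/(2k)$. Colour each vertex independently and uniformly from its list, and let $Q(F)$ be the probability that no edge of $F\subseteq E$ is monochromatic.

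The induction used for (2) gives $Q(F\cup\{f\})\ge(1-2k^{1-r})Q(F)$. So deleting all edges that meet a given edge multiplies $Q$ by at most $1/(1-\xi)\le2$.

Start with the edges having $\alpha(e)=0$. For this family, $Q$ is the same for $L$ and for constant lists. Add the other edges one at a time. When $e$ is added to $F$, let $F_0$ consist of the edges of $F$ disjoint from $e$.

For $L$, the decrease in $Q$ is at most
$$(k-1)k^{-r}Q(F_0)\le\frac{1-1/k}{1-\xi}\,k^{1-r}Q(F).$$
For constant lists, two intersecting edges are both monochromatic with probability $k^{2-2r}$, by linearity. A union bound shows that the decrease is at least
$$k^{1-r}Q(F_0)-r\Delta\, k^{2-2r}\cdot2Q(F_0)\ge(1-\xi)k^{1-r}Q(F).$$
Since $(1-\xi)^2>1-1/k$, the relative decrease is strictly smaller for $L$ at every step. For nontrivial $L$ there is at least one step, so $P(H,L)>P(H,k)$. ∎
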